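\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bsl}{\backslash}

\title[Non-vanishing by a rank argument]{Non-vanishing of central $L$-values on $\GL(2)\times\GL(3)$ by a rank argument}
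\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be an even Hecke--Maass cusp form on $\SL_2(\Z)$ with $L(1/2,\phi)\neq0$. Sugiyama and Tsuzuki proved that $L(1/2,\phi\times\Ad f)\neq 0$ for at least an explicit multiple of $K$ holomorphic eigenforms $f$ of weight in $[K,2K)$. We give a short proof of their theorem, in which the constant may be taken arbitrarily large. We bound the number of such $f$ from below by the rank of a matrix of first moments, and read the moments off Petersson's kernel. The proof needs no adelic trace formula, no second moment and no bound for Hecke eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Put $G=\SL_2(\Z)$, and let $\fH=\{\tau=x+iy\mid y>0\}$ carry the measure $d\mu=y^{-2}dx\,dy$. Fix an even Hecke--Maass cusp form $\phi$ on $G$, with Hecke eigenvalues $\lambda_\phi(m)$. For even $k\geq4$, let $H_k$ be a Petersson-orthonormal basis of Hecke eigenforms in $S_k(G)$, and write $T(m)f=m^{(k-1)/2}\lambda_f(m)f$. We consider the periods and their first moments
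\[
\mu_f(\phi)=\int_{G\bsl\fH}\phi(\tau)\,|f(\tau)|^2y^k\,d\mu,\qquad
\bfA_{k,m}=\sum_{f\in H_k}\mu_f(\phi)\lambda_f(m).
\]
Following \cite{ST}, let $X(\phi)$ consist of those $n\in\N$ for which $-4n$ is a fundamental discriminant and $L(1/2,\phi\otimes\chi_{-4n})\neq0$, and put
\[
N_{\phi,n}(K)=\#\Bigl\{f\in\bigcup_{K\leq k<2K}H_k\Bigm|\lambda_f(n)\neq0,\ L(1/2,\phi\times\Ad f)\neq0\Bigr\}.
\]
Our purpose is to give a simple proof of the following result.

\begin{thm}[Sugiyama--Tsuzuki {\cite[Theorem 1.2]{ST}}]\label{thmST}
Assume $L(1/2,\phi)\neq0$, and let $n\in X(\phi)$ and $\eta\in(0,1)$. If $K$ is large enough in terms of $\phi$, $n$ and $\eta$, then
\[
\frac{N_{\phi,n}(K)}{K}\geq\frac{1-\eta}{16\pi}\,\frac{1}{\sqrt n\,d(n)^2}\,
\frac{L(1/2,\phi\otimes\chi_{-4n})}{C(\phi)\,L(1,\phi,{\rm sym}^2)}.
\]
Here $d(n)$ is the number of divisors of $n$, and
$C(\phi)=\frac1{\zeta(2)}\prod_p\bigl(1-\frac{p^{-1}\lambda_\phi(p)}{p^{1/2}+p^{-1/2}}\bigr)$.
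\end{thm}

The proof in \cite{ST}, the only one we know of in the literature, compares two moments by the Cauchy--Schwarz inequality and Deligne's bound. The first moment comes from the adelic Jacquet--Zagier type trace formula of \cite{ST1}, completed by a computation of dyadic orbital integrals and followed by estimates for hypergeometric functions. The second moment is the quantum variance theorem of Luo and Sarnak \cite{LS}, with the harmonic weights removed as in \cite{SZ}. We do without all of these and prove the following.

\begin{thm}\label{thmMain}
If $L(1/2,\phi)\neq0$ and $n\in X(\phi)$, then $N_{\phi,n}(K)/K\to\infty$ as $K\to\infty$.
\end{thm}

The lower bound in Theorem~\ref{thmST} does not depend on $K$, so Theorem~\ref{thmMain} contains Theorem~\ref{thmST}. The stronger conclusion could also be deduced from \cite[Theorem 1.5]{ST} and the deep theorem of Holowinsky and Soundararajan \cite{HS} that $\mu_f(\phi)\to0$. The point here is that no upper bound for $\mu_f(\phi)$ is needed, either individually or on average.

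\subsection{Description of main results}

\subsubsection{Periods}
For $\Delta<0$, let $\Qcal_\Delta$ be the set of positive definite integral forms $Q=[a,b,c]=aX^2+bXY+cY^2$ of discriminant $\Delta$, primitive or not. Matrices act by substitution, $Q\mapsto Q\circ g$. Write $G_Q$ for the stabilizer of $Q$ in $G$, and $z_Q\in\fH$ for the root of $Q(z,1)$. Put
\[
S(\Delta)=\sum_{Q\in\Qcal_\Delta/G}\frac{2}{\#G_Q}\,\phi(z_Q).
\]
The sum is empty unless $\Delta$ is a discriminant, that is, an integer $\equiv0,1\pmod4$.

As in \cite{ST}, two standard identities translate between periods and $L$-values. For $f\in H_k$ and a fundamental discriminant $D<0$, there are positive numbers $c(\phi,f)$ and $c(\phi,D)$ such that
\begin{align}
|\mu_f(\phi)|^2&=c(\phi,f)\,L(1/2,\phi)\,L(1/2,\phi\times\Ad f),\label{Watson}\\
|S(D)|^2&=c(\phi,D)\,L(1/2,\phi)\,L(1/2,\phi\otimes\chi_D).\label{Wald}
\end{align}
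The first is Watson's formula (\cite{Watson}, \cite{Ichino}). The second is Waldspurger's formula \cite{Wald}, in the explicit form of \cite[Theorem 4.1]{MW}; see \cite[\S2]{Young} for the classical notation. We never need the values of the constants. Our other inputs are classical: Petersson's kernel formula and Kronecker's approximation theorem, each stated where it is used.

\subsubsection{Asymptotic formula}
The analytic part of the proof is the following formula. It is equivalent to \cite[Theorem 1.4]{ST}, but we prove it directly.

\begin{thm}\label{thmAsym}
For fixed $m\in\N$, as $k\to\infty$,
\[
\bfA_{k,m}=\frac1{2\sqrt m}\sum_{\rho}\frac{S(t^2-4m)}{1-\bar\rho/\rho}\,(\bar\rho/\rho)^{k/2}+O(k^{-1}),
\]
where $\rho$ runs over the numbers $\frac12(t\pm i\sqrt{4m-t^2})$ with $t\in\Z$, $t^2<4m$.
\end{thm}

We call $\bar\rho/\rho$ the \emph{frequency} of $\rho$. It equals $-1$ exactly when $t=0$, and the two terms with $t=0$ add up to
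\begin{equation}\label{tzero}
(-1)^{k/2}\,S(-4m)/(2\sqrt m).
\end{equation}

\subsubsection{The rank argument}
We arrange the moments $\bfA_{k,4^jn}$ in an $r\times r$ matrix $M(k)$, whose rank is at most twice the number of $f\in H_k$ with $\mu_f(\phi)\lambda_f(n)\neq0$. The part of $M(k)$ with frequency $-1$ is triangular, with a non-zero multiple of $S(-4n)$ on the diagonal. This part can be isolated, up to a small error, by combining $s$ shifts $M(k+2h)$, \emph{where $s$ does not depend on $r$}. So one of these $s$ matrices has rank at least $r/s$, and $r$ is arbitrary.

The expansion of the kernel by quadratic forms is Zagier's \cite{Zagier}, and Luo \cite{Luo} used the kernel to study the average of $\mu_f$. Lemma~\ref{lemHecke} is the classical Hecke relation behind the Shimura correspondence (cf.\ \cite{KS}). Counting non-vanishing $L$-values through linear independence of Hecke operators is a known idea for the winding element of $X_0(N)$; see \cite{VdK} and \cite{BM}. The step we have not seen elsewhere is the isolation of one frequency with boundedly many weights (Lemma~\ref{lemSparse}), which lets a rank bound replace the second moment.

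\subsection{Organization}
Theorem~\ref{thmAsym} is proved in \S\ref{secAsym}, two algebraic lemmas in \S\ref{secLemmas}, and Theorem~\ref{thmMain} in \S\ref{secMain}. The appendix is not used in these proofs. It shows that the unfolding in \S\ref{secAsym} also yields the exact trace formula \cite[Theorem 1.3]{ST}.

\section{Proof of Theorem~\ref{thmAsym}}\label{secAsym}

\subsection{The kernel}
In this section implied constants depend only on $m$ and $\phi$. Let $\Mcal_m$ be the set of integral $2\times2$ matrices of determinant $m$. Petersson's formula for the kernel of $T(m)$ (see \cite[\S2]{Zagier}), restricted to the diagonal, says that for even $k\geq4$
\begin{equation}\label{kernel}
\sum_{f\in H_k}\lambda_f(m)|f(\tau)|^2y^k=\frac{k-1}{8\pi\sqrt m}\sum_{g\in\Mcal_m}R_g(\tau)^k,
\qquad R_g(\tau)=\frac{2i\sqrt m\,y}{\alpha\tau+\beta-\bar\tau(\gamma\tau+\delta)},
\end{equation}
where $g=\left[\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right]$ and the series converges absolutely.

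Attach to $g$ its trace $t$ and the form $Q=[\gamma,\delta-\alpha,-\beta]$. This identifies $\Mcal_m$ with the set of pairs $(t,Q)$, where $t\in\Z$ and $Q=[a,b,c]$ is any integral form of discriminant $t^2-4m$. In these terms
\[
R_g(\tau)=\frac{2\sqrt m}{t+iQ_\tau},\qquad Q_\tau=\frac{a|\tau|^2+bx+c}{y}.
\]
For $h\in\SL_2(\R)$, the matrix $h^{-1}gh$ corresponds to $(t,Q\circ h)$, and $Q_{h\tau}=(Q\circ h)_\tau$. Hence, with $\|\cdot\|$ the Euclidean norm of a matrix,
\[
|R_g(hi)|^2=|R_{h^{-1}gh}(i)|^2=\frac{4m}{2m+\|h^{-1}gh\|^2}\leq1 .
\]
A point $\tau$ of the standard fundamental domain $\Fcal$ can be written as $hi$ with $\|h\|\,\|h^{-1}\|\ll y$. Then $\|g\|\ll y\|h^{-1}gh\|$, so $|R_g(\tau)|\ll y|R_g(i)|$ and
\begin{equation}\label{crude}
\sum_{g\in\Mcal_m}|R_g(\tau)|^4\ll y^4\qquad(\tau\in\Fcal).
\end{equation}
Since $\phi$ decays exponentially on $\Fcal$, we may compute $\bfA_{k,m}$ by integrating \eqref{kernel} against $\phi$ over $\Fcal$ term by term.

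\subsection{Non-elliptic terms}
If $Q=0$, then $R_g$ is constant, and it contributes nothing because $\int_\Fcal\phi\,d\mu=0$. If $Q\neq0$ and $t^2\geq4m$, we claim that
\[
|R_g(\tau)|^{-2}=1+\frac{t^2-4m+Q_\tau^2}{4m}\geq1+\frac{1}{8my^2}\qquad(\tau\in\Fcal).
\]
For $t^2>4m$ this follows from $y^2\geq3/4$. For $t^2=4m$ we have $Q=\ell(uX+vY)^2$ with integers $\ell,u,v$, and so $|Q_\tau|=|\ell|\,|u\tau+v|^2/y\geq1/y$. This proves the claim. The quadratic term of the binomial expansion now gives $|R_g(\tau)|^{k-4}\ll k^{-2}y^4$ for $k\geq8$. By \eqref{crude}, all these $g$ together contribute
\[
\ll k^{-1}\int_\Fcal|\phi|\,y^8\,d\mu\ll k^{-1}.
\]

\subsection{Elliptic terms}
There remain finitely many $t$, those with $t^2<4m$, and for each of them finitely many classes of definite forms. Fix $t$ and a definite form $Q$ of sign $\pm$, and put
\[
\rho=\tfrac12(t\pm i\sqrt{4m-t^2}),\qquad\omega=\bar\rho/\rho,\qquad\kappa=(1-\omega)/2 .
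\]
Note that $\Re\kappa>0$. Take geodesic polar coordinates $(r,\theta)$ around $z_Q$, and let $u=\cosh r-1$. Then $d\mu=du\,d\theta$ and $Q_\tau=\pm\sqrt{4m-t^2}\,(1+u)$, as one sees by moving $z_Q$ to $i$. Thus $t+iQ_\tau=2\rho(1+\kappa u)$. After unfolding, the class of $Q$ contributes
\[
\frac{k-1}{8\pi\sqrt m}\,\frac{2}{\#G_Q}\int_\fH\phi\,R_g^k\,d\mu
=\frac{\omega^{k/2}}{4\sqrt m}\,\frac{2}{\#G_Q}\,(k-1)\int_0^\infty\frac{\Phi(u)\,du}{(1+\kappa u)^k},
\]
where $\Phi(u)$ is the mean of $\phi$ over $\theta$. As $\phi$ is smooth and bounded, $\Phi(u)=\phi(z_Q)+O(u)$. Moreover
\[
(k-1)\int_0^\infty\frac{du}{(1+\kappa u)^k}=\frac{2}{1-\omega},\qquad
(k-1)\int_0^\infty\frac{u\,du}{(1+u\Re\kappa)^k}\ll k^{-1}.
\]
Summing over the classes, the two signs and $t$ gives Theorem~\ref{thmAsym}. \qed

\section{Periods and frequencies}\label{secLemmas}

\subsection{The Hecke relation}
Only the case $p=2$ of the next lemma is needed for Theorem~\ref{thmMain}.

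\begin{lem}\label{lemHecke}
For a prime $p$ and a discriminant $\Delta<0$,
\[
\sqrt p\,\lambda_\phi(p)\,S(\Delta)=S(p^2\Delta)+\bigl(\tfrac\Delta p\bigr)S(\Delta)+p\,S(\Delta/p^2).
\]
\end{lem}

\begin{proof}
Let $G\times G$ act on $\Qcal_\Delta\times\Mcal_p$ by $(Q,g)\mapsto(Q\circ\gamma,\gamma^{-1}g\gamma')$. Sum $\phi(z_{Q\circ g})=\phi(g^{-1}z_Q)$ over the orbits, with weight $2/\#{\rm Stab}(Q,g)$. Grouping the terms by the class of $Q$ gives the left side, since $\sum_{g\in\Mcal_p/G}\phi(g^{-1}\tau)=\sqrt p\,\lambda_\phi(p)\phi(\tau)$. Grouping them by the class of $Q'=Q\circ g$ gives
\[
\sum_{Q'\in\Qcal_{p^2\Delta}/G}\frac{2}{\#G_{Q'}}\,w(Q')\,\phi(z_{Q'}),
\]
where $w(Q')$ counts the lattices containing $\Z^2$ with index $p$ on which $Q'$ is integral.

The lattices containing $\Z^2$ with index $p$ are $\Z^2+\Z p^{-1}v$, with $v$ running over primitive representatives of $\mathbb P^1(\mathbb F_p)$. If $Q'=[a,b,c]$ in a basis beginning with $v$, integrality means that $p^2\mid a$ and $p\mid b$. Recall also that a form of discriminant $d$ which is non-zero modulo $p$ has $1+(\frac dp)$ zeros in $\mathbb P^1(\mathbb F_p)$.

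Suppose $p\nmid Q'$. Then exactly one $v$ has $p\mid a$, and for this $v$ we have $p\mid b$ and $p\nmid c$. The equation $4ac=b^2-p^2\Delta$ forces $p^2\mid a$. (For $p=2$, the even number $ac=(b/2)^2-\Delta$ is a difference of two integers $\equiv0,1\pmod4$, so it is divisible by $4$.) Thus $w(Q')=1$.

Suppose $p\mid Q'$. Then integrality means that $v$ is a zero of $Q'/p$ modulo $p$. So $w(Q')=1+(\frac\Delta p)$ if $p^2\nmid Q'$. If $p^2\mid Q'$, then $w(Q')=1+p$ and $(\frac\Delta p)=0$. These values of $w$ give the right side.
\end{proof}

\subsection{Isolating the frequency $-1$}
Let $-4n$ be a fundamental discriminant, so that $n$ is square-free and $n\equiv1,2\pmod4$. Let $\Omega$ be the set of frequencies $\bar\rho/\rho$ of all non-real quadratic integers $\rho$ with $|\rho|^2\in\{n,4n,4^2n,\dots\}$.

\begin{lem}\label{lemSparse}
There is an integer $s$, depending only on $n$, with the following property. For every finite set $W\subset\Omega-\{-1\}$ and every $\epsilon>0$, there is a polynomial $F(X)=\sum_{i=1}^sc_iX^{h_i}\in\C[X]$ such that $F(-1)=1$ and $|F(\omega)|<\epsilon$ for all $\omega\in W$.
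\end{lem}

\begin{proof}
Call the fields $\Q(\sqrt{-1})$, $\Q(\sqrt{-3})$ and $\Q(\sqrt{-n})$ \emph{exceptional}, and let $\Omega_0\subset\Omega$ be the set of frequencies of the $\rho$ lying in them. Each exceptional field has only one prime above $2$, so there $|\rho|^2=4^jn$ implies that $\rho/2^j$ is an algebraic integer of norm $n$. Hence $\Omega_0$ is finite. Fix a polynomial $F_0$ which vanishes on $\Omega_0-\{-1\}$ and has $F_0(-1)=1$, and put $s=2(\deg F_0+1)$.

We claim that $-1$ is not in the group generated by $\Omega-\Omega_0$. If it were, then by collecting the factors from each field we could write
\[
-1=\prod_E\omega_E,\qquad\omega_E=\bar\beta_E/\beta_E,\quad\beta_E\in E^\times,\quad|\beta_E|^2\in\Q^{\times2}\cup n\Q^{\times2},
\]
with $E$ running over finitely many distinct non-exceptional imaginary quadratic fields. Let $L$ be their compositum. For $E'\neq E$ we have ${\rm N}_{EE'/E}(\omega_{E'})={\rm N}_{E'/\Q}(\omega_{E'})=1$. So applying ${\rm N}_{L/E}$ to the product gives $\omega_E^{[L:E]}=\pm1$. The only roots of unity in $E$ are $\pm1$. Hence every $\omega_E$ is $\pm1$, and some $\omega_E$ is $-1$. For this field $\beta_E^2=-|\beta_E|^2$, so $E$ is $\Q(\sqrt{-1})$ or $\Q(\sqrt{-n})$. This contradiction proves the claim.

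Kronecker's theorem \cite[Chapter III]{Cassels} says that a point $(w_i)$ of the torus $(S^1)^{l+1}$ lies in the closure of the powers of a point $(z_i)$ if every relation $\prod z_i^{e_i}=1$ with $e_i\in\Z$ implies $\prod w_i^{e_i}=1$. Write $W-\Omega_0=\{\omega_1,\dots,\omega_l\}$. By the claim, the theorem applies to $(z_i)=(-1,\omega_1,\dots,\omega_l)$ and $(w_i)=(-1,1,\dots,1)$. So there are odd integers $h$ with all $\omega_i^h$ as close to $1$ as we wish, and we may change the sign of $h$ to make it positive. Take $F(X)=F_0(X)(1-X^h)/2$.
\end{proof}

\section{Quantitative non-vanishing}\label{secMain}

We now prove Theorem~\ref{thmMain}. Put
\[
N_k=\#\{f\in H_k\mid\mu_f(\phi)\lambda_f(n)\neq0\}.
\]
By \eqref{Watson} we have $N_{\phi,n}(K)\geq\sum_{K\leq k<2K}N_k$. By \eqref{Wald} and the hypotheses, $S(-4n)\neq0$.

Let $e\in\{0,1\}$ be the exponent of $2$ in $n$. We extend any sequence $x=(x_j)_{j\geq0}$ to all $j\in\Z$ by the rule $x_{-1-e-j}=-x_j$. Thus $x_{-1}=-x_0$ if $e=0$, while $x_{-1}=0$ and $x_{-2}=-x_0$ if $e=1$. Fix $r\in\N$, and define an $r\times r$ matrix $\mathbf T(x)$, linear in $x$, by
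\[
\mathbf T(x)=(x^*_{u-v-e})_{1\leq u,v\leq r},\qquad x^*_j=2x_{j+1}-\sqrt2\,\lambda_\phi(2)\,x_j+x_{j-1}.
\]
We apply this to the sequences $x(f)$ and $b$ given for $j\geq0$ by
\[
x_j(f)=\lambda_f(4^jn),\qquad b_j=\frac{S(-4^{j+1}n)}{2^{j+1}\sqrt n}.
\]

\begin{lem}\label{lemRank}
{\rm(1)} The matrix $\mathbf T(x(f))$ has rank at most $2$, and it is zero if $\lambda_f(n)=0$.

{\rm(2)} The matrix $\mathbf T(b)$ is invertible.
\end{lem}

\begin{proof}
(1) Extend $a_i=\lambda_f(2^i)$ to $\Z$ by $a_{-2-i}=-a_i$. The Hecke recursion $a_{i+1}+a_{i-1}=\lambda_f(2)a_i$ then holds for all $i\in\Z$, and $x_j(f)=\lambda_f(n/2^e)\,a_{2j+e}$ for all $j\in\Z$. Hence
\[
x_{j+1}(f)+x_{j-1}(f)=(\lambda_f(2)^2-2)\,x_j(f)\qquad(j\in\Z).
\]
The rows of $\mathbf T(x(f))$ obey the same recursion, so they lie in the span of the first two. If $\lambda_f(n)=0$, then $x_0(f)=x_{-1}(f)=0$, and the whole sequence vanishes.

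(2) Apply Lemma~\ref{lemHecke} with $p=2$ and $\Delta=-4^{j+1}n$. For $j\geq1$ it says that $b_j^*=0$. For $j=0$ it says that $2b_1=\sqrt2\,\lambda_\phi(2)b_0$, because $-n$ is not a discriminant. So if $e=0$, then $b_0^*=-b_0$; and if $e=1$, then $b_0^*=0$ and $b_{-1}^*=b_0$. In both cases $\mathbf T(b)$ is upper triangular, with diagonal entries $\pm b_0\neq0$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thmMain}.}
Put $M(k)=\sum_{f\in H_k}\mu_f(\phi)\,\mathbf T(x(f))$. By Lemma~\ref{lemRank}~(1),
\begin{equation}\label{rankbound}
\rank M(k)\leq2N_k.
\end{equation}
The entries of $M(k)$ are fixed linear combinations of finitely many moments $\bfA_{k,4^jn}$. So Theorem~\ref{thmAsym} and \eqref{tzero} give
\[
M(k)=(-1)^{k/2}\,\mathbf T(b)+\sum_{\omega\in W}\omega^{k/2}M_\omega+o(1)\qquad(k\to\infty),
\]
where the finite set $W\subset\Omega-\{-1\}$ and the matrices $M_\omega$ do not depend on $k$. By Lemma~\ref{lemRank}~(2) we can choose $\epsilon>0$ with $\epsilon\,\|\mathbf T(b)^{-1}\|\sum_\omega\|M_\omega\|<1/2$. Let $F(X)=\sum_{i=1}^sc_iX^{h_i}$ be the polynomial given by Lemma~\ref{lemSparse}. Then
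\[
\sum_{i=1}^sc_iM(k+2h_i)=(-1)^{k/2}\,\mathbf T(b)+\sum_{\omega\in W}F(\omega)\,\omega^{k/2}M_\omega+o(1).
\]
By the choice of $\epsilon$, this matrix is invertible for every large even $k$. Rank is subadditive, so \eqref{rankbound} yields
\[
r\leq2\sum_{i=1}^sN_{k+2h_i}\qquad\text{for every large even }k.
\]
Sum this over the even $k$ with $K\leq k<2K-2\max_ih_i$. We get $r\,(K/2-\max_ih_i-1)\leq2s\,N_{\phi,n}(K)$ for large $K$, and therefore
\[
\liminf_{K\to\infty}\frac{N_{\phi,n}(K)}{K}\geq\frac{r}{4s}.
\]
Here $s$ depends only on $n$, while $r$ is arbitrary. This proves Theorem~\ref{thmMain}, and with it Theorem~\ref{thmST}. \qed

\section{Appendix: the exact trace formula}

Here we evaluate every class in \eqref{kernel} exactly. This is the computation of \cite{Zagier} with a cusp form in place of the Eisenstein series; compare \cite{KS} and \cite{Biro} for other kernels.

Let the Laplace eigenvalue of $\phi$ be $(1-\nu_\infty^2)/4$, where $\nu_\infty\in i\R$, and put $\sigma=(\nu_\infty-1)/2$. Normalize
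\[
\phi(\tau)=\sum_{l\neq0}\lambda_\phi(|l|)\,y^{1/2}K_{\nu_\infty/2}(2\pi|l|y)\,e^{2\pi ilx}.
\]
Put $\Gamma_\R(z)=\pi^{-z/2}\Gamma(z/2)$ and $\hat L(z,\phi)=\Gamma_\R(z+\frac{\nu_\infty}2)\Gamma_\R(z-\frac{\nu_\infty}2)L(z,\phi)$. For $\Delta>0$, let $\Qcal_\Delta$ be the set of all integral forms of discriminant $\Delta$, and put
\[
S(\Delta)=\sum_{Q\in\Qcal_\Delta/G}\int_{G_Q\bsl C_Q}\phi\,d\xi,
\]
where $\xi$ is arc length on the geodesic $C_Q=\{\tau\mid Q_\tau=0\}$. For a fundamental discriminant $D\neq1$ of either sign, $S(D)$ is the period $\mathbb P_D(\phi)$ of \cite{ST}. Let $\fP_\sigma^{1-k}$ be the associated Legendre function on $\C-(-\infty,1]$, let $\gamma_k=\Gamma(k+\sigma)\Gamma(k-1-\sigma)/\Gamma(k)$, and put
\begin{align*}
\Ocal_k^+(a)&=\frac{2\pi\gamma_k}{\Gamma_\R(1+\sigma)\Gamma_\R(-\sigma)}\,\sqrt{a^2-1}\;\fP_\sigma^{1-k}(|a|)\qquad(|a|>1),\\
\Ocal_k^-(a)&=\pi i\gamma_k\,\sgn(a)\sqrt{1+a^2}\,\{\fP_\sigma^{1-k}(ia)-\fP_\sigma^{1-k}(-ia)\},
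\end{align*}
the latter extended to $a=0$ by continuity.

\begin{thm}\label{thmExact}
For $m\in\N$ and even $k\geq4$, with $\Delta=t^2-4m$,
\[
\frac{4\pi\sqrt m}{k-1}\,\bfA_{k,m}=\sum_{t^2<4m}S(\Delta)\,\Ocal_k^-\bigl(t/\sqrt{|\Delta|}\bigr)+\frac12\sum_{t^2>4m}S(\Delta)\,\Ocal_k^+\bigl(t/\sqrt\Delta\bigr),
\]
and the series converges absolutely. Moreover $S(1)=\frac12\hat L(1/2,\phi)$. If $D$ is $1$ or a fundamental discriminant and $\ell\in\N$, then
\begin{equation}\label{Bfactor}
S(\ell^2D)=S(D)\prod_{p^j\|\ell}\frac{(\alpha_p-\chi_D(p))\alpha_p^j-(\beta_p-\chi_D(p))\beta_p^j}{\alpha_p-\beta_p},
\end{equation}
where $\alpha_p,\beta_p$ are the roots of $X^2-\sqrt p\,\lambda_\phi(p)X+p$ and each factor is read as a polynomial in them.
\end{thm}

This is \cite[Theorem 1.3]{ST}. Indeed, the product in \eqref{Bfactor} is the factor $\mathbf B(\nu;\ell^2D)$ there, and $\Delta$ is a positive square exactly when $t=\pm(d_1+d_2)$ with $m=d_1d_2$ and $d_1>d_2>0$.

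\begin{proof}
The forms of discriminant $1$ make up one class, so $S(1)=\int_0^\infty\phi(iy)\,dy/y$. This is Hecke's integral for $\frac12\hat L(1/2,\phi)$. Lemma~\ref{lemHecke} holds for $\Delta>0$ with the same proof: attach to the orbit of $(Q,g)$ the integral of $\phi$ over $C_{Q\circ g}$ modulo the stabilizer of $(Q,g)$. Solving this recursion one prime at a time gives \eqref{Bfactor}.

Let $P=P_\sigma$ be Legendre's function. It is holomorphic on $\C-(-\infty,-1]$ and is $O(|w|^{-1/2}\log|w|)$ at infinity. We use the classical identities (see \cite[Chapter IV]{MOS}; the first is Mehler's)
\begin{gather*}
\int_1^\infty\frac{P(v)\,dv}{v+w}=\Gamma(1+\sigma)\Gamma(-\sigma)P(w),\qquad
P(0)=\frac{\Gamma_\R(1+\sigma)\Gamma_\R(-\sigma)}{2\Gamma(1+\sigma)\Gamma(-\sigma)},\\
P^{(k-1)}(w)=\frac{\Gamma(\sigma+k)}{\Gamma(\sigma-k+2)}\,(w^2-1)^{\frac{1-k}2}\,\fP_\sigma^{1-k}(w).
\end{gather*}
Differentiating the first $k-1$ times and using the reflection formula, we get
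\begin{equation}\label{Jformula}
\begin{split}
J(w):=\int_1^\infty\frac{P(v)\,dv}{(v+w)^k}
&=-\frac{\Gamma(1+\sigma)\Gamma(-\sigma)}{\Gamma(k)}\,P^{(k-1)}(w)\\
&=\gamma_k\,(w^2-1)^{\frac{1-k}2}\,\fP_\sigma^{1-k}(w).
\end{split}
\end{equation}

By \eqref{kernel} and \eqref{crude}, $\frac{4\pi\sqrt m}{k-1}\bfA_{k,m}$ is the absolutely convergent sum $\frac12\sum_tI_t$, where $I_t=\int_\Fcal\phi\sum_{{\rm tr}\,g=t}R_g^k\,d\mu$. We unfold each $I_t$, writing $a=t/\sqrt{|\Delta|}$ when $\Delta\neq0$.

(i) Suppose $\Delta=0$. The zero form contributes nothing, as before. Every other class contains a form $\ell Y^2$, for which $R_g$ depends only on $y$. The unfolded integral is over the strip $0\leq x\leq1$, and it vanishes because $\phi$ is cuspidal. So $I_t=0$.

(ii) Suppose $\Delta<0$. In the notation of \S\ref{secAsym}, the mean $\Phi$ is a radial eigenfunction of the Laplacian, so it equals $\phi(z_Q)P(v)$ with $v=\cosh r$. Also $R_g=\sqrt{1+a^2}/(a\pm iv)$. Hence
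\[
I_t=2\pi S(\Delta)\,(-1)^{k/2}(1+a^2)^{k/2}\{J(ia)+J(-ia)\}=2S(\Delta)\,\Ocal_k^-(a)
\]
by \eqref{Jformula}, since $(w^2-1)^{1/2}=i\sgn(a)\sqrt{1+a^2}$ at $w=ia$.

(iii) Suppose $\Delta>0$. As $I_{-t}=I_t$, we may assume $a>1$. Move $Q$ to $\sqrt\Delta\,XY$ by an element of $\SL_2(\R)$, and use the coordinates $\xi=\log|\tau|$ and $v=x/y$. Then $d\mu=d\xi\,dv$, $R_g=\sqrt{a^2-1}/(a+iv)$, and
\[
y^2(\partial_x^2+\partial_y^2)=\partial_v(1+v^2)\partial_v+(1+v^2)^{-1}\partial_\xi^2 .
\]
Let $\Psi(v)$ be the integral of $\phi$ over $\xi$ modulo $G_Q$, summed over the classes of $Q$. Each path of integration is closed or joins two cusps, where $\phi$ and its derivatives decay rapidly. Therefore $((1+v^2)\Psi')'=\sigma(\sigma+1)\Psi$. Also $\Psi(0)=S(\Delta)$, and $\Psi$ is even because $Q\mapsto-Q$ permutes the classes. It follows that
\[
\Psi(v)=S(\Delta)\,\frac{P(iv)+P(-iv)}{2P(0)}.
\]
Cauchy's formula for $P$ in the right half-plane gives
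\[
\int_\R\frac{P(iv)\,dv}{(a+iv)^k}=0,\qquad
\int_\R\frac{P(-iv)\,dv}{(a+iv)^k}=-\frac{2\pi}{\Gamma(k)}\,P^{(k-1)}(a).
\]
With \eqref{Jformula} and the value of $P(0)$, we obtain
\[
I_t=(a^2-1)^{k/2}\int_\R\frac{\Psi(v)\,dv}{(a+iv)^k}
=S(\Delta)\,\frac{2\pi(a^2-1)^{k/2}J(a)}{\Gamma_\R(1+\sigma)\Gamma_\R(-\sigma)}=S(\Delta)\,\Ocal_k^+(a).
\]
The three cases together prove the theorem.
\end{proof}

\end{document}
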